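\documentclass[preprint,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\sw}{s_\omega}
\newcommand{\cw}{c_\omega}

\begin{document}
\title{Trilinear self-couplings from the mass spectrum in flavoured Higgs models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $S(3)$ model with three Higgs doublets and the real vacuum
$v_1=\sqrt3\,v_2$, the tree-level trilinear self-couplings are known to be fixed
by the Higgs masses and two angles. We find all three-doublet models with this
property, for any group of family or generalized CP transformations. For an exact
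symmetry it holds if and only if the symmetry images of the vacuum span flavour
space, and we then give every self-coupling in closed form. With arbitrary soft
breaking it holds at a generic vacuum for every non-Abelian family group, and we
classify the Abelian cases. For softly broken $S(3)$ the exact condition is
$v_3(v_1^2+v_2^2)\im(v_1^*v_2)\neq0$. We reconstruct the potential explicitly and
find five necessary and sufficient sum rules for the mass matrices. A generic
real vacuum leaves one free parameter and two sum rules. We also settle the
question for the permutation group $S(N)$ with any number of doublets. This shows
that the criterion for exact symmetries does not extend beyond three doublets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

In the Standard Model (SM), the mass of the Higgs boson found at the
LHC~\cite{LHC} fixes its self-coupling, $\lambda_{HHH}=3m_H^2/v$ with
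$v=246$~GeV. A measurement of this coupling therefore tests the model. With
several Higgs doublets the prediction is lost in general, because the cubic
vertices contain parameters that do not enter the mass matrices~\cite{Bento}.

A flavour symmetry can restore the prediction. The permutation group $S(3)$ has
long been used to relate the fermion families~\cite{S3old}. Barradas-Guevara,
F\'elix-Beltr\'an and Rodr\'iguez-J\'auregui~\cite{BFR} studied its three-doublet
potential with real couplings at the vacuum $v_1=\sqrt3\,v_2$. They expressed the
eight quartic couplings, and with them the ten CP-even trilinear couplings,
through seven masses and two angles. Das and Dey~\cite{DasDey} gave a similar
inversion and identified an unbroken $Z_2$. G\'omez-Bock, Mondrag\'on and
P\'erez-Mart\'inez~\cite{GMP} recomputed the trilinear and quartic couplings in
agreement with this $Z_2$. These three works treat the same vacuum of the exact
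symmetry. The model has many other vacua, some of them CP
violating~\cite{EOOR,KOOR}, and soft breaking terms are often
added~\cite{DDP,KOORsoft}.

Other models have been analyzed one at a time. With two doublets, the spectrum
fixes the potential when a $Z_2$ symmetry or CP is broken only spontaneously,
while soft breaking of the $Z_2$ adds a free parameter~\cite{GH,Nebot}. That a
spontaneously broken symmetry ties the quadratic terms to the stationarity
conditions is the basis of the non-decoupling results of
Refs.~\cite{Nebot,BD,FRS}. Relations among masses that survive certain soft terms
were found for the group $\Sigma(36)$ in Ref.~\cite{VIL}. We know of no general
criterion for the spectrum to fix the self-couplings.

In this paper we obtain such a criterion for all symmetric three-doublet models,
with exact or softly broken symmetry. The idea is that the mass matrices at one
vacuum also give those at all its symmetry images, and a quartic polynomial can
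be interpolated from these data. All results are at tree level.

The plan is as follows. Section~\ref{sec:model} introduces the potential, the mass
matrices and the parameter space. Section~\ref{sec:tri} contains the general
results on the trilinear couplings. Section~\ref{sec:res} gives explicit results
for permutation symmetries, and Section~\ref{sec:con} our conclusions. Two longer
proofs are placed in the appendices.

\section{The flavoured Higgs doublet model}\label{sec:model}

For $N$ doublets $\Phi_i$ with bilinears $K_{ij}=\Phi_i^\dagger\Phi_j$, the
potential is
\be
V=Y_{ij}K_{ij}+V_4,\qquad V_4=\tfrac12Z_{ijkl}K_{ij}K_{kl},
\ee
where $Y=Y^\dagger$ and
\be\label{Zsym}
Z_{ijkl}=Z_{klij}=Z_{jilk}^* .
\ee
For vectors in the flavour space $\CC^N$ we write
$Z(x,y;x',y')=Z_{ijkl}\,\bar x_iy_j\bar x'_ky'_l$.

Let $G$ be a group of unitary (family) and possibly antiunitary (generalized CP)
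transformations of $\CC^N$, and let $G_0\subset U(N)$ be its unitary subgroup. The
\emph{exact model} consists of all $G$-invariant potentials. In the \emph{softly
broken model}, $V_4$ is invariant and $Y$ is an arbitrary Hermitian matrix.

For $S(3)$ we use the doublet $(H_1,H_2)$, the singlet $H_S$ and the couplings
$a,\dots,h$ of Ref.~\cite{BFR}. In the basis $\Phi_0=H_S$,
$\Phi_\pm=(H_2\pm iH_1)/\sqrt2$, the group is generated by
$\Phi_\pm\to e^{\pm2\pi i/3}\Phi_\pm$ and $\Phi_+\leftrightarrow\Phi_-$, and
\be\label{S3pot}
\begin{split}
V_4={}&aK_{00}^2+bK_{00}(K_{++}+K_{--})+p(K_{++}^2+K_{--}^2)+qK_{++}K_{--}\\
&+r|K_{+-}|^2+f\left(|K_{0+}|^2+|K_{0-}|^2\right)\\
&+\left[2hK_{0+}K_{0-}-\sqrt2\,e\,(K_{0+}K_{-+}+K_{0-}K_{+-})+\text{h.c.}\right].
\end{split}
\ee
Here $p=c-d$, $q=2(c+d)$ and $r=4g$. We allow $e$ and $h$ to be complex, which
gives the most general invariant quartic.

\subsection{Higgs mass matrices}

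We expand around a neutral vacuum,
\be
\Phi_i=\begin{pmatrix}\chi_i\\ (vn_i+z_i)/\sqrt2\end{pmatrix},\qquad
n^\dagger n=1,
\ee
where $n$, $\chi$ and $z$ are complex. Define
\be\label{ABC}
A_{ij}=Z_{ijkl}\bar n_kn_l,\qquad B_{il}=Z_{ijkl}n_j\bar n_k,\qquad
C_{ik}=Z_{ijkl}n_jn_l .
\ee
The matrices $A$ and $B$ are Hermitian, $C$ is symmetric, and $An=Bn=C\bar n$. With
$M_C^2=Y+v^2A/2$, the terms of first, second and third order in the fields are
\begin{align}
V^{(1)}&=v\re\,z^\dagger M_C^2n,\\
V^{(2)}&=\chi^\dagger M_C^2\chi+\tfrac12z^\dagger M_C^2z
+\tfrac{v^2}{4}\left[z^\dagger Bz+\re\,z^\dagger C\bar z\right],\label{V2}\\
V^{(3)}&=v\re\left[Z(\chi,\chi;z,n)+\tfrac12Z(z,z;z,n)\right].\label{V3}
\end{align}
These are the standard expressions~\cite{Bento,FRS}. The stationarity condition
$M_C^2n=0$ can be written as
\be\label{tad}
Yn=-\tfrac12v^2Bn .
\ee

Equation~(\ref{V2}) shows that knowing the masses and mixing angles is the same as
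knowing $M_C^2$, $B$ and $C$. For real couplings and real $n$, the scalar and
pseudoscalar mass matrices are
\be\label{MSP}
M_{S,P}^2=M_C^2+\tfrac12v^2(B\pm C).
\ee
We call $(v,n,M_C^2,B,C)$ the \emph{spectrum}. It includes the vacuum direction and
the mixing angles in the flavour basis, just as the inputs of Ref.~\cite{BFR}
include the angles $\omega_3$ and $\theta_S$.

\subsection{The free parameter space}

We say that a model is \emph{rigid at $n$} if any two of its potentials that are
stationary at $vn$ and have the same spectrum also have the same trilinear
couplings. The difference of two such potentials belongs to the model and has
$M_C^2=B=C=0$. We call a potential with these properties \emph{invisible}. We call
$n$ \emph{spanning} if the vectors $Un$, $U\in G$, span $\CC^N$.

\begin{lemma}
An exact or softly broken model is rigid at $n$ if and only if it contains no
nonzero invisible potential. This requires $n$ to be spanning.
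\end{lemma}

\begin{proof}
Suppose that $n$ is not spanning, and let $P\neq0$ project on the orthogonal
complement of its images. Then
\be\label{nonspan}
\left(\Phi^\dagger\Phi-v^2/2\right)\Phi^\dagger P\,\Phi
\ee
is $G$-invariant. Its first factor is of first order in the fields and its second
factor is of second order. It is therefore invisible and has nonzero cubic terms.

Now let $n$ be spanning, and suppose that an invisible potential has $V^{(3)}=0$.
The charged term in Eq.~(\ref{V3}), evaluated at $z$ and at $iz$, gives
$Z(\chi,\chi;z,n)=0$. By polarization, $Z(\cdot,\cdot\,;\cdot,n)=0$. Invariance
gives the same identity with $Un$ in place of $n$, so $Z=0$. Then $Y=-v^2A/2=0$.
\end{proof}

In a rigid model the spectrum thus fixes the quartic couplings as well. In a model
that is not rigid, an invisible term can be added with an arbitrarily small
coefficient. Strict positivity or unitarity inequalities therefore do not remove
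the freedom.

It is useful to regard $Z$ as a Hermitian operator on $\CC^N\otimes\CC^N$, with
$\langle x\otimes x'|Z|y\otimes y'\rangle=Z(x,y;x',y')$. It splits into a block
$Z^+$ on $\Sym^2\CC^N$ and a block $Z^-$ on $\Lambda^2\CC^N$, both commuting with
$G$. These are the two isospin channels used in unitarity
bounds~\cite{GI,BRS}. With $x\vee n=(x\otimes n+n\otimes x)/2$ and
$x\wedge n=(x\otimes n-n\otimes x)/2$,
\be\label{Zpm}
\begin{split}
C&=Z^+(n\otimes n),\\
x^\dagger Ax&=\langle x\vee n|Z^+|x\vee n\rangle
+\langle x\wedge n|Z^-|x\wedge n\rangle,\\
x^\dagger Bx&=\langle x\vee n|Z^+|x\vee n\rangle
-\langle x\wedge n|Z^-|x\wedge n\rangle .
\end{split}
\ee

\section{Trilinear self-couplings of the Higgs bosons}\label{sec:tri}

Let $z=\sum_I\zeta_IH_I$ and $\chi=\sum_\alpha\eta_\alpha H_\alpha^+$ be the
expansions in mass eigenstates. The third derivatives of Eq.~(\ref{V3}) are
\be\label{lam}
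\begin{split}
\lambda_{IJK}&=\frac v2\sum_{\text{perm}(I,J,K)}\re Z(\zeta_I,\zeta_J;\zeta_K,n),\\
\lambda_{I\alpha\beta}&=\frac v2\left[Z(\eta_\alpha,\eta_\beta;\zeta_I,n)
+Z(\eta_\alpha,\eta_\beta;n,\zeta_I)\right],
\end{split}
\ee
where the sum has six terms and $\lambda_{I\alpha\beta}$ multiplies
$H_IH_\alpha^-H_\beta^+$. Our task is to express $Z$ through the spectrum.

\subsection{Exact symmetry}

\begin{theorem}\label{th1}
For $N\le3$ and any group $G$, the exact model is rigid at $n$ if and only if $n$
is spanning. In that case the potential is given by Eqs.~(\ref{Yrec})
and~(\ref{Zrec}) below, and the trilinear couplings by Eq.~(\ref{lam}).
\end{theorem}

\begin{proof}
Necessity is part of the Lemma. For sufficiency, choose $U_1,\dots,U_N\in G$ such
that the vectors $n^{(k)}=U_kn$ form a basis. Put
\be
B_k=U_kBU_k^{-1},\qquad C_k=(U_k\otimes U_k)\,C,\qquad
M_k^2=U_kM_C^2U_k^{-1}.
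\ee
By invariance, these are the matrices $B$, $C$ and $M_C^2$ at the vacuum $n^{(k)}$,
whether $U_k$ is unitary or antiunitary. Equation~(\ref{tad}) at these vacua reads
\be\label{Yrec}
Yn^{(k)}=-\tfrac12v^2B_kn^{(k)},\qquad k=1,\dots,N,
\ee
and fixes $Y$. The definitions~(\ref{ABC}) then give, for all $i,j,k$,
\be\label{Zrec}
\begin{split}
Z(n^{(i)},n^{(j)};n^{(k)},n^{(k)})&=\frac{2}{v^2}\,
n^{(i)\dagger}(M_k^2-Y)\,n^{(j)},\\
Z(n^{(i)},n^{(k)};n^{(k)},n^{(j)})&=n^{(i)\dagger}B_k\,n^{(j)},\\
Z(n^{(i)},n^{(k)};n^{(j)},n^{(k)})&=n^{(i)\dagger}C_k\,\bar n^{(j)} .
\end{split}
\ee
There are six ways to place a repeated vector in the four arguments of $Z$.
Equation~(\ref{Zrec}) covers three of them, and Eq.~(\ref{Zsym}) gives the other
three. Among four indices that take at most three values, two are equal. Hence all
components of $Z$ in the basis $n^{(k)}$ are known.
\end{proof}

At fixed mixing angles, every self-coupling is thus an explicit linear combination
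of squared masses. The argument applies to any stationary point and does not need
the list of invariants of $G$.

For $S(3)$, a vacuum is spanning exactly when $v_3\neq0$ and $(v_1,v_2)\neq(0,0)$.
Theorem~\ref{th1} therefore extends the result of Refs.~\cite{BFR,DasDey,GMP} to
all such vacua, real or complex, and to complex couplings. This includes the
CP-violating vacua C-III-a and C-V of Ref.~\cite{KOOR}. For an irreducible triplet
every vacuum is spanning.

For $N\ge4$ the same argument fixes all components of $Z$ except those with four
different indices. A spanning vacuum then leaves at most $12\binom N4$ real
parameters. We show in Section~\ref{sec:SN} that such a parameter can survive.

\subsection{Softly broken symmetry}

With soft terms, Eq.~(\ref{Yrec}) is lost. Given $Z$, any $M_C^2$ with $M_C^2n=0$
can be obtained by choosing $Y$. So every direction $n$ is a possible vacuum, and
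the model is rigid exactly when $B$ and $C$ alone determine the invariant tensor
$Z$. We call $n$ \emph{generic} if it lies outside the zero set of some nonzero
polynomial in $n$ and $\bar n$ that depends only on $G$.

\begin{theorem}\label{th2}
Let $N=3$. If $G_0$ is Abelian, let $\gamma_1,\gamma_2,\gamma_3$ be its characters
on $\CC^3$. The softly broken model is rigid at generic $n$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $G_0$ is non-Abelian;
\item[(ii)] $G_0$ is Abelian, the $\gamma_i$ are distinct, and $G$ contains an
antiunitary element;
\item[(iii)] $G_0$ is Abelian and the six products $\gamma_i\gamma_j$, $i\le j$,
are distinct, so that $V_4$ is $U(1)\times U(1)$ invariant.
\end{enumerate}
In every other case it is rigid at no vacuum.
\end{theorem}

The proof is in Appendix~\ref{appA}. For the finite family groups that can be
realized with three doublets~\cite{IV}, the outcome is the following.
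\begin{center}
\begin{tabular}{lcc}
\hline
Family group & \quad without CP\quad & \quad with a CP symmetry of $V_4$\\
\hline
$Z_2$ & never rigid & never rigid\\
$Z_3$, $Z_4$, $Z_2\times Z_2$ & never rigid & generically rigid\\
$S(3)$, $D_4$, $A_4$, $S(4)$, $\Delta(54)/Z_3$, $\Sigma(36)$
 & generically rigid & generically rigid\\
\hline
\end{tabular}
\end{center}

Rigidity has a direct physical consequence. Suppose that the 125~GeV boson
$H=\re\,n^\dagger z$ is exactly aligned, and that each additional doublet has
degenerate charged and neutral components. Then
\be\label{degen}
B=\frac{m_H^2}{v^2}\,nn^\dagger,\qquad C=\frac{m_H^2}{v^2}\,nn^T .
\ee
The quartic $V_4=m_H^2(\Phi^\dagger\Phi)^2/2v^2$ gives these matrices, and at a
rigid vacuum it is the only invariant quartic that does. Hence
\be\label{degenV3}
V^{(3)}=\frac{m_H^2}{v}\,H\left(\chi^\dagger\chi+\tfrac12z^\dagger z\right),
\ee
however heavy the new scalars are. By linearity, the departures from
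Eq.~(\ref{degenV3}) are bounded by the departures from Eq.~(\ref{degen}), with a
constant that depends only on $G$ and $n$.

A large $HH^+H^-$ coupling at a fixed rigid vacuum therefore requires mass
splittings or misalignment. In the two-doublet model with a softly broken $Z_2$,
by contrast, this coupling can be large for a degenerate and aligned
spectrum~\cite{KOSY}.

\section{Explicit results}\label{sec:res}

\subsection{$S(3)$ with a complex vacuum}

Since $Z_{ijkl}=\partial^2V_4/\partial K_{ij}\partial K_{kl}$,
Eq.~(\ref{S3pot}) gives
\be\label{BCS3}
\begin{aligned}
C_{00}&=2an_0^2+4hn_+n_-, &
B_{00}&=2a|n_0|^2+f(|n_+|^2+|n_-|^2),\\
C_{\pm\pm}&=2pn_\pm^2-2\sqrt2\,e^*n_0n_\mp, &
B_{\pm\pm}&=2p|n_\pm|^2+r|n_\mp|^2+f|n_0|^2,\\
C_{0\pm}&=(b+f)n_0n_\pm-\sqrt2\,en_\mp^2, &
B_{0\pm}&=bn_0\bar n_\pm+2hn_\mp\bar n_0-\sqrt2\,en_\pm\bar n_\mp,\\
C_{+-}&=(q+r)n_+n_-+2h^*n_0^2,\quad &
B_{+-}&=qn_+\bar n_--\sqrt2\,(en_-\bar n_0+e^*n_0\bar n_+).
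\end{aligned}
\ee
Define $\Delta=|n_+|^2-|n_-|^2$ and $\delta=n_+^3-n_-^3$. In terms of the vacuum
expectation values $v_1,v_2,v_3$ of $H_1,H_2,H_S$,
\[
n_0=\frac{v_3}{v},\qquad n_+n_-=\frac{v_1^2+v_2^2}{2v^2},\qquad
\Delta=\frac{2\im(v_1^*v_2)}{v^2}.
\]
If $n_0n_+n_-\Delta\neq0$, then also $\delta\ne0$, and Eq.~(\ref{BCS3}) can be
solved line by line:
\be\label{inv}
\begin{aligned}
e&=\frac{n_-C_{0+}-n_+C_{0-}}{\sqrt2\,\delta}, &
p&=\frac{n_+C_{++}-n_-C_{--}}{2\delta},\\
r&=2p-\frac{B_{++}-B_{--}}{\Delta}, &
f&=\frac{B_{++}-2p|n_+|^2-r|n_-|^2}{|n_0|^2},\\
b&=\frac{n_+^2C_{0+}-n_-^2C_{0-}}{n_0\delta}-f,\qquad &
a&=\frac{B_{00}-f(|n_+|^2+|n_-|^2)}{2|n_0|^2},\\
h&=\frac{C_{00}-2an_0^2}{4n_+n_-}, &
q&=\frac{C_{+-}-2h^*n_0^2}{n_+n_-}-r .
\end{aligned}
\ee
Together with Eq.~(\ref{lam}), this gives all trilinear couplings with no reference
to the soft terms.

\begin{theorem}\label{th3}
The softly broken $S(3)$ model is rigid if and only if
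\be\label{cond}
v_3\,(v_1^2+v_2^2)\,\im(v_1^*v_2)\neq0 .
\ee
At such a vacuum, consider any mass matrices that have the Goldstone zero modes,
$M_C^2n=0$ and $Bn=C\bar n$. They belong to the model if and only if they obey the
five real sum rules
\be\label{five}
\begin{gathered}
\im p=0,\qquad \im b=0,\qquad
n_-^2C_{++}-n_+^2C_{--}=2\sqrt2\,e^*n_0\delta,\\
\im(\bar n_+n_-B_{+-})=\sqrt2\,\im\!\left[e\bar n_0
(\bar n_-n_+^2-\bar n_+n_-^2)\right],
\end{gathered}
\ee
where $e$, $p$ and $b$ stand for the expressions in Eq.~(\ref{inv}).
\end{theorem}

\begin{proof}
Equation~(\ref{inv}) proves rigidity under condition~(\ref{cond}). If $n_0=0$, the
coupling $a$ drops out of Eq.~(\ref{BCS3}). If $n_+n_-=0$, the coupling $q$ drops
out. In the remaining case $|n_+|=|n_-|=\rho\neq0$ and $n_0\ne0$, and the couplings
\be
a=\frac1r=\frac{\rho^2}{|n_0|^2},\qquad b=-f=1,\qquad
h=-\frac{an_0^2}{2n_+n_-},\qquad p=q=e=0
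\ee
give $B=C=0$. So condition~(\ref{cond}) is necessary.

The sum rules follow from Eq.~(\ref{BCS3}). Conversely, assume that they hold and
define the couplings by Eq.~(\ref{inv}). Then $p,r,f,a,b$ are real, and all entries
of $C$ and the diagonal of $B$ are reproduced. The number
$n^\dagger C\bar n=n^\dagger Bn$ is real. It equals $2q|n_+n_-|^2$ plus real terms,
so $q$ is real too.

Let $B'$ be the difference between the given $B$ and the reconstructed one. It is
Hermitian, has zero diagonal, and satisfies $B'n=0$. The numbers
$\beta_{ij}=\bar n_iB'_{ij}n_j$ (no sum) therefore have vanishing row sums. This
gives $\beta_{+0}=-\beta_{+-}$, $\beta_{-0}=-\beta_{+-}^*$ and $\re\beta_{+-}=0$.
The last sum rule says that $\im\beta_{+-}=0$, so $B'=0$. Finally,
$Y=M_C^2-v^2A/2$ reproduces the charged mass matrix.
\end{proof}

\subsection{$S(3)$ with a real vacuum}

We now take real couplings, real soft terms and
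\be
(v_1,v_2,v_3)=v\,(\sw\sin\varphi,\ \sw\cos\varphi,\ \cw),\qquad \sw\cw\neq0,
\ee
with $\sw=\sin\omega$ and $\cw=\cos\omega$. We use the singlet direction $S$ and
the radial and tangential directions $R=(\sin\varphi,\cos\varphi)$ and
$T=(\cos\varphi,-\sin\varphi)$ in the $(H_1,H_2)$ plane. Put
\[
e'=-e\cos3\varphi,\qquad \epsilon=e\sin3\varphi .
\]
By Eq.~(\ref{MSP}), the relevant data are $C=(M_S^2-M_P^2)/v^2$ and
$E=B-C=2(M_P^2-M_C^2)/v^2$. Rotating Eq.~(\ref{BCS3}) to this basis gives
\be\label{real}
\begin{aligned}
C_{SS}&=2a\cw^2+2h\sw^2, &
C_{RR}&=2(c+g)\sw^2+2h\cw^2+2e'\sw\cw,\\
C_{SR}&=(b+f)\sw\cw+e'\sw^2,\qquad &
C_{TT}&=2(d+g)\sw^2+2h\cw^2-2e'\sw\cw,\\
C_{ST}&=\epsilon\sw^2, & C_{RT}&=2\epsilon\sw\cw,\\
E_{SS}&=(f-2h)\sw^2, & E_{TT}&=(f-2h)\cw^2-4d\sw^2,\qquad E_{ST}=0 .
\end{aligned}
\ee
The other entries of $E$ follow from $En=0$.

Suppose that $\sin3\varphi\neq0$. For any value of $h$, the entries $C_{ST}$,
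$E_{SS}$, $E_{TT}$, $C_{SS}$, $C_{SR}$, $C_{TT}$, $C_{RR}$ fix in turn $e$, $f$,
$d$, $a$, $b$, $g$, $c$. So exactly one parameter, $h$, remains free. The two unused
entries give the complete set of sum rules,
\be\label{two}
(M_P^2-M_C^2)_{ST}=0,\qquad
(M_S^2-M_P^2)_{RT}=2\cot\omega\,(M_S^2-M_P^2)_{ST}.
\ee
They hold for soft terms of any size.

On real neutral fields $u=vn+z$, the quartic potential is
\[
\begin{split}
4V_4={}&au_S^4+(c+g)(u_R^2+u_T^2)^2+(b+f+2h)u_S^2(u_R^2+u_T^2)\\
&+2u_S\left[e'(u_R^3-3u_Ru_T^2)+\epsilon(3u_R^2u_T-u_T^3)\right].
\end{split}
\]
Differentiating three times and using Eq.~(\ref{real}), we find the ten CP-even
couplings
\be\label{ten}
\begin{aligned}
\lambda_{SSS}/v&=3(C_{SS}-2h\sw^2)/\cw, &
\lambda_{SSR}/v&=(C_{SR}-e'\sw^2)/\cw+2h\sw,\\
\lambda_{SRR}/v&=C_{SR}/\sw+2e'\sw+2h\cw, &
\lambda_{STT}/v&=C_{SR}/\sw-4e'\sw+2h\cw,\\
\lambda_{RRR}/v&=3(C_{RR}-2h\cw^2)/\sw-3e'\cw,\quad &
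\lambda_{RTT}/v&=(C_{RR}-2h\cw^2)/\sw-5e'\cw,\\
\lambda_{RRT}/v&=-\lambda_{TTT}/v=3\epsilon\cw, &
\lambda_{SRT}/v&=3\epsilon\sw,\qquad \lambda_{SST}=0 .
\end{aligned}
\ee
Here $\epsilon=C_{ST}/\sw^2$ and $e'=-\epsilon\cot3\varphi$. The physical couplings
follow by rotating with the eigenvectors of $M_S^2$.

The exact model of Ref.~\cite{BFR} has $\varphi=\pi/3$ and $\omega=\omega_3$, and
the $T$ direction is the mass eigenstate $h_0$. Equation~(\ref{ten}) still holds,
with $\epsilon=0$ and $e'=e$. The couplings $e$ and $h$ are now fixed
by~\cite{DasDey}
\[
m_{h_0}^2=-\tfrac92\,ev^2\sw\cw,\qquad
m_{A_2}^2=-v^2\left(2h+\tfrac12e\tan\omega\right),
\]
where $A_2$ is the pseudoscalar in the $SR$ plane. Let $(S_I,R_I)$ be the
components of the other two CP-even states, and let $t_I=\cw R_I-\sw S_I$. Then
\be\label{exact}
\begin{split}
v\lambda_{IJK}&=(m_I^2+m_J^2+m_K^2)
\left(\frac{S_IS_JS_K}{\cw}+\frac{R_IR_JR_K}{\sw}\right)
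+\frac{m_{h_0}^2\,t_It_Jt_K}{3\sw\cw^3},\\
v\lambda_{Ih_0h_0}&=(m_I^2+m_{h_0}^2)\frac{R_I}{\sw}+m_{h_0}^2\frac{S_I}{\cw}.
\end{split}
\ee
This special case is the one treated in Ref.~\cite{GMP}. An aligned state has the
SM coupling $3m_H^2/v$. The couplings odd in $h_0$ vanish, as the residual $Z_2$
requires, although the expressions for them in Ref.~\cite{BFR} do not.

\subsection{More than three doublets}\label{sec:SN}

Let $S(N)$ permute $N$ doublets. Write $n=n_0\bfe_0+n_D$, where
$\bfe_0=(1,\dots,1)/\sqrt N$ and the entries of $n_D$ sum to zero. The vacuum is
spanning exactly when $n_0\neq0$ and $n_D\neq0$.

\begin{theorem}\label{th4}
Let $N\ge4$ and let $n$ be spanning.
\begin{enumerate}
\item[(a)] The softly broken $S(N)$ model is rigid if and only if $n_D$ is not a
complex multiple of a real vector.
\item[(b)] The exact $S(N)$ model is rigid if and only if $n$ does not have $N-1$
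equal entries.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appB}. In the permutation basis, the vacuum
$v_1=\sqrt3\,v_2$ has two equal entries out of three. Its direct analogue for
$N\ge4$ is thus the only type of spanning vacuum at which the exact model is not
rigid. In particular, the restriction $N\le3$ in Theorem~\ref{th1} is optimal.

\section{Conclusions}\label{sec:con}

We have determined when the masses and mixing angles of a three-doublet model fix
its tree-level self-couplings. For an exact symmetry, the condition is that the
images of the vacuum span flavour space, and Eqs.~(\ref{Yrec}) and~(\ref{Zrec})
then give the whole potential. The known $S(3)$ result is one instance of this
formula. For a non-Abelian family group, the property survives arbitrary soft
breaking at a generic vacuum. For $S(3)$ we have found all the exceptional vacua,
and the sum rules~(\ref{five}) and~(\ref{two}) test the symmetry of the quartic
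potential independently of the soft terms. Beyond three doublets we have settled
the permutation groups, and a classification for other groups remains open.

\appendix
\section{Proof of Theorem~\ref{th2}}\label{appA}

We must decide whether a nonzero invariant $Z$ can have $B=C=0$. These conditions
are linear in $Z$, with coefficients polynomial in $n$ and $\bar n$. If they force
$Z=0$ at one $n$, they do so at generic $n$.

Let $\rho$ be an irreducible representation of $G_0$ that occurs $\nu$ times in
$\Sym^2\CC^N$. Let $F_1,\dots,F_\nu$ be a basis of the equivariant quadratic maps
$\CC^N\to\rho$. By Schur's lemma, the corresponding block of $Z^+$ is
\[
\langle u\otimes u|Z^+|u'\otimes u'\rangle=
\sum_{\alpha,\beta}X_{\alpha\beta}F_\alpha(u)^\dagger F_\beta(u'),
\qquad X=X^\dagger .
\]
The condition $C=0$ becomes $\sum_\beta X_{\alpha\beta}F_\beta(n)=0$. So
\emph{the block vanishes whenever the vectors $F_\beta(n)$ are linearly
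independent}. For $\nu=1$ this holds at generic $n$.

We also use a standard bound. If $D$ is irreducible, the multiplicity of $\rho$ in
$D\otimes D$ equals that of $D$ in $D^*\otimes\rho$, and so is at most $\dim\rho$.

A non-Abelian $G_0\subset U(3)$ acts either irreducibly or as a singlet plus a
doublet. We treat these two cases first.

\subsection{Irreducible triplet}

We have $\nu\le\dim\rho$ and $\nu\dim\rho\le6$, so $\nu\le2$. Suppose that $\nu=2$
and that $F_1(u)$ and $F_2(u)$ are parallel for all $u$. Then $F_2=(P/P')F_1$,
where $P$ and $P'$ are coprime homogeneous polynomials of the same degree $k$. The
ratio $P/P'$ is $G_0$-invariant, so $G_0$ only rescales $P'$. Moreover, $P'$
divides every component of $F_1$, so $k\le2$. Each value of $k$ is impossible:
\begin{itemize}
\item If $k=0$, then $F_1$ and $F_2$ are linearly dependent maps.
\item If $k=1$, the plane $P'=0$ is an invariant subspace.
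\item If $k=2$, then $F_1$ is $P'$ times a constant vector, so $\dim\rho=1<\nu$.
\end{itemize}
Hence $Z^+=0$ at generic $n$. The representation $\Lambda^2\CC^3$ is the dual of
$\CC^3$ times a character, so it is irreducible and $Z^-$ is a multiple of the
identity. Equation~(\ref{Zpm}) with $B=0$ now gives $Z^-=0$.

\subsection{Singlet plus doublet}

Write $\CC^3=\CC\bfe_0\oplus D$ and $n=n_0\bfe_0+n_D$, with $n_0\ne0$ and
$n_D\neq0$. The space $\Sym^2\CC^3$ is the sum of $\bfe_0\vee\bfe_0$,
$\bfe_0\vee D$ and $\Sym^2D$. The last summand is multiplicity free by the bound
above. So there are only two possible repetitions, each with $\nu=2$.

First, $\bfe_0\vee D$ may recur in $\Sym^2D$. Then $F_1=u_0u_D$ and $F_2$ depends
only on $u_D$. If they were always parallel, we would have $F_2=L(u_D)\,u_D$ for a
nonzero linear form $L$ that transforms like $u_0$. The kernel of $L$ would be an
invariant line in $D$, which is impossible. So this block vanishes at generic $n$.

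Second, there may be a quadratic form $Q$ on $D$ that transforms like $u_0^2$. It
is nondegenerate, since $D$ is irreducible. On this block, $C=0$ leaves
$Z^+=t\,|w\rangle\langle w|$ with $t$ real and
$\langle w|u\otimes u\rangle=[Q(n_D)u_0^2-n_0^2Q(u_D)]/n_0$. Polarizing,
\be\label{ell}
\langle w|x\vee n\rangle=\ell(x)\equiv Q(n_D)\,x_0-n_0\,Q(n_D,x_D).
\ee
If there is no such $Q$, we set $t=0$.

The space $\Lambda^2\CC^3$ is the sum of the inequivalent irreducible pieces
$\bfe_0\wedge D$ and $\Lambda^2D$, so $Z^-$ has one eigenvalue on each. Write a
vector orthogonal to $n$ as $x=\alpha\bfe_\omega+x_\perp$. Here $\bfe_\omega$ is a
unit vector orthogonal to $n$ in the span of $\bfe_0$ and $n_D$, and
$x_\perp\in D$ is orthogonal to $n_D$. The three terms in
\[
x\wedge n=\alpha\,\bfe_\omega\wedge n+n_0\,x_\perp\wedge\bfe_0+x_\perp\wedge n_D
\]
are mutually orthogonal. The first two lie in $\bfe_0\wedge D$ and the third in
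$\Lambda^2D$. Therefore
\be\label{Zminus}
\langle x\wedge n|Z^-|x\wedge n\rangle=\kappa_1|\alpha|^2+\kappa_2\|x_\perp\|^2,
\ee
where $\kappa_1$ and $\kappa_2$ are independent combinations of the two
eigenvalues. The condition $B=0$ reads
\be\label{key}
t\,|\ell(x)|^2=\kappa_1|\alpha|^2+\kappa_2\|x_\perp\|^2 .
\ee

The right side has no cross term, so $t\,\ell(\bfe_\omega)^*\ell(x_\perp)=0$. Since
$\ell(n)=0$, the number $\ell(\bfe_\omega)$ is a nonzero multiple of
$\ell(\bfe_0)=Q(n_D)$, which is generically nonzero. In an orthonormal basis of $D$
we can take $x_\perp=(-\bar n_2,\bar n_1)$. Then $Q(n_D,x_\perp)$ is a sesquilinear
form in $n_D$ with an invertible matrix, so it too is generically nonzero. Thus
$t=0$, and Eq.~(\ref{key}) gives $Z^-=0$. This completes case (i).

\subsection{Abelian groups}

Suppose first that a character is repeated. For any $n$, its eigenspace contains a
vector $x\ne0$ orthogonal to $n$. Put $x'=Jx$ if $G$ contains an antiunitary
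element $J$, and $x'=x$ otherwise. Consider
\[
V_4=\|x^\dagger\Phi\|^2\,\|x'^\dagger\Phi\|^2 .
\]
Both $x$ and $x'$ are eigenvectors of $G_0$. Since $J^2\in G_0$, the element $J$
exchanges the two factors. So $V_4$ is invariant. Every term of $B$ and $C$
contains $x^\dagger n$ or its conjugate, so $B=C=0$. The model is never rigid.

Now let the characters be distinct, and work in the basis where $G_0$ is diagonal.
We may assume that all $n_i\neq0$, since otherwise $n$ is not spanning when
$G=G_0$, and not generic in any case. Put $y_i=x_i/n_i$. The operator $Z^-$ is
diagonal in the basis $\bfe_i\wedge\bfe_j$. Its contribution to $x^\dagger Bx$ is a
real combination of the three independent forms $|y_i-y_j|^2$, and it vanishes only
if $Z^-=0$.

Two tensors $\bfe_i\vee\bfe_j$ can carry the same character only if they have no
index in common. So each block of $Z^+$ is a single tensor, a pair $\{ii,jj\}$ or
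$\{ii,jk\}$, or the triple $\{11,22,33\}$. In case (iii) all blocks are single, so
$Z^+=0$ and then $Z^-=0$.

Suppose that $G=G_0$ and that $\gamma_i^2=\gamma_j\gamma_k$ for some $j,k\neq i$,
with $j=k$ allowed. Take $Z^+=|w\rangle\langle w|$ with
\[
\langle w|u\otimes u\rangle=\frac{u_i^2}{n_i^2}-\frac{u_ju_k}{n_jn_k}.
\]
This operator is invariant and has $C=0$. Its contribution to $x^\dagger Bx$ is
\[
\left|y_i-\tfrac12(y_j+y_k)\right|^2
=\tfrac12|y_i-y_j|^2+\tfrac12|y_i-y_k|^2-\tfrac14|y_j-y_k|^2,
\]
which a suitable $Z^-$ cancels. The model is never rigid.

It remains to prove case (ii). The antiunitary element $J$ permutes the three axes,
and $J^2$ fixes them. So $J$ fixes one axis, say the third, and either fixes or
exchanges the other two. By invariance, $Z^+$ annihilates $Jn\otimes Jn$ as well as
$n\otimes n$. Put $\sigma_i=(Jn)_i/n_i$.

We can choose $n_1$ and $n_2$ so that $\sigma_1^2\neq\sigma_2^2$. To do so we vary
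the phase of $n_1$ if the axes are fixed, and its modulus if they are exchanged.
Varying the phase of $n_3$ then moves $\sigma_3$ around the unit circle without
changing $\sigma_1$ or $\sigma_2$. We can therefore arrange that
$\sigma_i^2\neq\sigma_j\sigma_k$ for all $j,k\ne i$, and that the points
$\sigma_1^2,\sigma_2^2,\sigma_3^2$ are not collinear in the complex plane.

On each pair block, the two null vectors of $Z^+$ are then independent, so the
block vanishes. On the triple block, if it is present,
$Z^+=t|w\rangle\langle w|$ with
\[
\langle w|x\vee n\rangle=\sum_ic_iy_i,\qquad
\sum_ic_i=\sum_ic_i\sigma_i^2=0,\qquad c\neq0 .
\]
If the $c_i$ were real up to a common phase, the points $\sigma_i^2$ would be
collinear. So some $\bar c_ic_j$ is not real. The contribution of $Z^-$ has real
coefficients in the variables $y_i$, so $B=0$ forces $t=0$. Then $Z^-=0$ as before.
\qed

\section{Proof of Theorem~\ref{th4}}\label{appB}

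Let $D$ be the standard representation of $S(N)$. For $N\ge4$,
\[
\Sym^2\CC^N=2\cdot\mathbf1\oplus2D\oplus D',\qquad
\Lambda^2\CC^N=D\oplus\Lambda^2D .
\]
Here $D'$ is the irreducible representation of shape $(N-2,2)$, and $\Lambda^2D$ is
irreducible and inequivalent to $D$. Equations~(\ref{ell}) and~(\ref{Zminus})
therefore hold unchanged, with $Q$ the bilinear dot product. The condition $C=0$
acts on the three blocks of $Z^+$ as follows.
\begin{itemize}
\item The space $D'$ is spanned by the tensors
$(\bfe_i-\bfe_k)\vee(\bfe_j-\bfe_l)$ with four different indices. Its block
vanishes if some $(n_i-n_k)(n_j-n_l)\neq0$. Such a product exists unless $n$ has
$N-1$ equal entries.
\item For $D$, take $F_1=u_0u_D$, and let $F_2$ be the projection on $D$ of the
entrywise square of $u_D$. The vectors $F_1(n)$ and $F_2(n)$ are dependent only if
the entries of $n_D$ solve a common quadratic equation. So this block vanishes if
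the entries take at least three values.
\item The singlet block is $t|w\rangle\langle w|$, with $w$ as in Eq.~(\ref{ell}).
\end{itemize}

(a) Suppose that $n_D$ is not a multiple of a real vector. Its entries then take at
least three values, so only the singlet block survives and Eq.~(\ref{key}) holds.
The vectors $x_\perp$ form a space of dimension $N-2\ge2$. On this space
$\ell(x_\perp)=-n_0\,n_D\cdot x_\perp$ is not identically zero, because $\bar n_D$
is not parallel to $n_D$. A form of rank one is not a multiple of
$\|x_\perp\|^2$, so $t=0$. Hence $Z=0$.

If $n_D$ is a multiple of a real vector, then $\ell(x_\perp)=0$, and
Eq.~(\ref{key}) has a solution with $t=1$. Keep only the singlet block of $Z^+$. We
then have $C=0$ and $Bn=C\bar n=0$, while the form $x^\dagger Bx$ vanishes for all
$x$ orthogonal to $n$. So $B=0$, and the model is not rigid.

(b) An invisible potential of the exact model has $Y=0$ by Eq.~(\ref{Yrec}), and
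hence $A=B=0$. By Eq.~(\ref{Zpm}), the contributions of $Z^+$ and $Z^-$ vanish
separately. Equation~(\ref{Zminus}) gives $Z^-=0$.

Suppose that $n$ does not have $N-1$ equal entries. The $D'$ block then vanishes.
The $D$ block vanishes too, unless $n_D$ takes just two values $\theta\neq\theta'$,
each at least twice. In that case it equals $t'F^\dagger F$, where
$F=n_0F_2-(\theta+\theta')F_1$ is the combination that vanishes at $n$. Take
$x=\bfe_i-\bfe_j$, with both entries $i$ and $j$ of $n_D$ equal to $\theta$. Then
$\ell(x)=0$, while the polarization of $F$ on $x\vee n$ is
$n_0(\theta-\theta')x/2\neq0$. Hence $t'=0$. We are left with $t|\ell|^2=0$, and
$\ell\not\equiv0$ gives $t=0$. The model is rigid.

Finally, suppose that $n$ has $N-1$ equal entries. Its $N$ images $n^{(k)}$ form a
basis. Write $\Phi=\sum_kn^{(k)}\xi_k$ with $n^{(1)}=n$. The group permutes the
doublets $\xi_k$, and only $\xi_1$ has an expectation value. The quartic
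\[
\sum_{i,j,k,l\ \text{different}}(\xi_i^\dagger\xi_j)(\xi_k^\dagger\xi_l)
\]
is invariant and nonzero. Each of its terms contains $\xi_1$ at most once, so it
starts at third order in the fields. It is therefore invisible, and the model is
not rigid. \qed

\end{document}
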